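\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sU}{\mathcal{U}}

\begin{document}

\title{Steady three-dimensional rotational flows: existence via streamline coordinates and the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady flows of an ideal incompressible fluid through the slab $D=(0,L)\times\RR^2$, periodic in the two unbounded directions, with a given Bernoulli function and two stream functions given on $\partial D$. Near a uniform flow, solutions were obtained by Buffoni and Wahl\'en with the Nash--Moser scheme, and then by Buffoni and S\'er\'e with Kato's theorem on locally coercive maps. We show that the classical implicit function theorem suffices once the streamlines are taken as unknowns. The only energy estimate needed concerns a linear system with constant coefficients. No derivative is lost: for every integer $s\geq3$, if the stream functions and the velocity of the data are in $H^s$, so are those of the solution. The same coordinates give a short proof that the solution is locally unique and a local minimizer.
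\smallskip

\noindent
{\em Mathematics subject classification (AMS, 2020):} 35Q31, 76B47, 35G60, 47J07, 35A15.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The stationary Euler equation with two stream functions}

Buffoni and S\'er\'e \cite{BuSe} recently replaced the Nash--Moser argument of Buffoni and Wahl\'en \cite{BuWa} for steady rotational flows by a degree argument of Kato \cite{Kato}. The purpose of this paper is to derive their theorem, in a sharper form, from the implicit function theorem in Banach spaces.

Fix $L,P_y,P_z>0$ and put
$$D=(0,L)\times\RR^2,\qquad \sP=(0,L)\times(0,P_y)\times(0,P_z).$$
Points of $D$ are written $(x,y,z)=(x,w)$, and a function on $D$ is called \emph{periodic} if it has period $P_y$ in $y$ and $P_z$ in $z$. The space $H^k_{per}$ consists of the periodic functions, scalar or vector valued, that are of class $H^k$ on bounded open subsets of $D$. Its norm $\|\cdot\|_k$ is that of $H^k(\sP)$. The subspace of functions vanishing on $\partial D$ is $H^k_{0,per}$; no condition is put on their derivatives.

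The Euler equation $(v\cdot\nabla)v=-\nabla p$, $\Div v=0$ is to be solved with
$$v=\nabla f\times\nabla g,\qquad p=H(u)-\tfrac12|v|^2,\qquad u=(f,g),$$
where the Bernoulli function $H\in C^1(\RR^2)$ is given, and $u$ coincides on $\partial D$ with a given pair $\widetilde u_0=(\widetilde f_0,\widetilde g_0)$. As in \cite{BuWa,BuSe}, the system for $u$ is
\begin{equation}\label{eq: system}
\begin{pmatrix}e_1\\ e_2\end{pmatrix}:=
\begin{pmatrix}
-\Div(\nabla g\times v)+\partial_fH(f,g)\\
-\Div(v\times\nabla f)+\partial_gH(f,g)
\end{pmatrix}=0 .
\end{equation}
It is the Euler--Lagrange equation of
\begin{equation}\label{eq: functional}
I(u)=\int_{\sP}\Big\{\tfrac12|\nabla f\times\nabla g|^2+H(f,g)\Big\}\,dx\,dy\,dz .
\end{equation}
Since $e_1=\nabla g\cdot\curl v+\partial_fH$ and $e_2=-\nabla f\cdot\curl v+\partial_gH$, the system makes sense pointwise as soon as $u$ and $v$ are of class $C^1$. Expanding the double cross product $v\times\curl v$ then gives
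\begin{equation}\label{eq: Euler}
e_1\nabla f+e_2\nabla g=\nabla\big(H(u)\big)-v\times\curl v=(v\cdot\nabla)v+\nabla p .
\end{equation}
Thus \eqref{eq: system} is equivalent to the Euler equation wherever $v\neq0$.

Throughout, $\overline u=(\overline f,\overline g)$ is a pair of affine functions such that $\overline v=\nabla\overline f\times\nabla\overline g$ satisfies $\overline v_1\neq0$. We always assume that
\begin{equation}\label{eq: periodicity}
\widetilde u_0-\overline u\ \text{ is periodic, and }\ \nabla H\ \text{ has the two periods }\ P_y\partial_y\overline u,\ P_z\partial_z\overline u\in\RR^2 .
\end{equation}
The parallelogram spanned by these two vectors is denoted by $\sQ$. The letter $C$ stands for constants that depend only on $L$, $P_y$, $P_z$, $\nabla\overline u$ and the Sobolev index, and ``small enough'' refers to thresholds with the same dependence.

The following statement is Theorem 1 of \cite{BuSe}, except that $r$ is not required to be small.

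\begin{thm}\label{thm: BS}
Let $\xi\in(0,1]$ be small enough and $r\in(0,1]$. Assume \eqref{eq: periodicity}, with $\widetilde u_0-\overline u\in H^7_{per}$, $H\in C^6(\RR^2)$,
$$\|\nabla\widetilde u_0-\nabla\overline u\|_6\leq\xi r\quad\text{and}\quad\|\nabla H\|_{W^{5,\infty}(\RR^2)}\leq\xi r .$$
Then \eqref{eq: system} has a solution $u=\widetilde u_0+(F,G)$ with $(F,G)\in H^5_{0,per}$ and $\|(F,G)\|_5\leq r$.
\end{thm}

We shall obtain it from a result in which the solution is exactly as regular as the data.

\begin{thm}\label{thm: no loss}
Let $s\geq3$ be an integer. Assume \eqref{eq: periodicity}, let $\widetilde u_0-\overline u$ and $\widetilde v_0=\nabla\widetilde f_0\times\nabla\widetilde g_0$ belong to $H^s_{per}$, and let $\nabla H\in H^{s-1}_{loc}(\RR^2)$. If
$$\epsilon:=\|\nabla\widetilde u_0-\nabla\overline u\|_{s-1}+\|\widetilde v_0-\overline v\|_s+\|\nabla H\|_{H^{s-1}(\sQ)}$$
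is small enough, then \eqref{eq: system} has a solution $u$ with $u-\widetilde u_0\in H^s_{0,per}$, $v\in H^s_{per}$ and
$$\|u-\widetilde u_0\|_s+\|v-\overline v\|_s\leq C\epsilon .$$
\end{thm}

\begin{rems}
The data in \cite{BuWa} are in $H^{13}$ and the solution in $H^6$. Under the hypotheses of Theorem~\ref{thm: BS}, Theorem~\ref{thm: no loss} applies with $s=6$. It gives $(F,G)$ and $v$ in $H^6$, where \cite{BuSe} gives $H^5$ and $H^4$ respectively. Local uniqueness and minimality are proved in Section~\ref{section: minimizer}, which is not needed for existence. The two-dimensional model equation studied in \cite{BuSe} plays no role here and is not considered.
\end{rems}

\subsection{A linear problem with constant coefficients}

System \eqref{eq: system} is not elliptic. Both earlier proofs deal with this through a lower bound for the second variation of $I$ at a non-constant flow, combined with higher-order commutator estimates in the manner of Kohn and Nirenberg \cite{KoNi}. We shall need neither.

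Instead, we use the value $a=(a_1,a_2)$ of $u$ as a label for the streamlines. The unknown is the point $X(x,a)\in\RR^2$ at which the streamline $a$ crosses the plane of abscissa $x$. The Jacobian $J=\det\nabla_aX$ is treated as a second unknown. At the uniform flow $\overline v=(1,c)$, $c\in\RR^2$, the linearized system for the variations $Z$ of $X$ and $\theta$ of $J$ is
\begin{equation}\label{eq: linear}
W_x+\nabla_a(\theta-c\cdot W)=E,\qquad \theta-\Div_aZ=d,\qquad\text{where }\ W:=Z_x-c\,\theta .
\end{equation}
Here $(x,a)\in D$, the subscript $x$ is a partial derivative, $\partial_i=\partial/\partial a_i$, and $\nabla_a$, $\Div_a$ and $\curl_aE=\partial_1E_2-\partial_2E_1$ act on $a$ only. The functions $Z,E$ take values in $\RR^2$, and $\theta,d$ in $\RR$.

For $s\geq3$ define
\begin{align*}
\sX&=\big\{(Z,\theta)\in H^s_{0,per}:\ Z_x\in H^s_{per}\big\},\\
\sY&=\big\{(E,d)\in H^{s-1}_{per}\times H^{s-1}_{0,per}:\ d_x\in H^{s-1}_{per},\ \ \curl_aE=K_x\text{ for some }K\in H^{s-1}_{per}\big\},
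\end{align*}
with the norms
$$\|(Z,\theta)\|_{\sX}=\|Z_x\|_s+\|\theta\|_s,\qquad
\|(E,d)\|_{\sY}=\|E\|_{s-1}+\|d_x\|_{s-1}+\inf_K\|K\|_{s-1}.$$
Integration $\int_0^x$ is bounded on every $H^k_{per}$, so these norms also control $\|Z\|_s$ and $\|d\|_{s-1}$. Both spaces are complete; $\sY$ is the quotient of the Banach space of triples $(E,d,K)$ by the closed subspace $\{E=0,\,d=0\}$.

\begin{thm}\label{thm: linear}
The map $\sL:(Z,\theta)\mapsto(E,d)$ defined by \eqref{eq: linear} is an isomorphism of $\sX$ onto $\sY$.
\end{thm}

This rests on the identity
\begin{equation}\label{eq: identity}
\|\nabla_a\theta\|_0^2+\|\nabla_aW\|_0^2=\int_{\sP}\Big\{E\cdot\nabla_a\theta-d_x\Div_aW+K\curl_aZ_x\Big\}\,dx\,da ,
\end{equation}
which holds whenever $Z,\theta\in H^1_{0,per}$, $Z_x\in H^1_{per}$ and $\curl_aE=K_x$ with $K\in H^0_{per}$.

The condition on $\curl_aE$ is what prevents a loss of derivatives. For instance, if $c=0$, the divergence-free part of \eqref{eq: linear} reads $Z_{xx}=E$. This gains no regularity in $a$, so a general $E\in H^{s-1}_{per}$ does not give $Z\in H^s_{per}$. But the curl of the full \emph{nonlinear} equation is the $x$-derivative of a function in $H^{s-1}_{per}$, see \eqref{eq: K}. Hence the nonlinear problem defines a smooth map from a neighborhood of $0\in\sX$ into $\sY$.

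Several of these ideas are borrowed. That Lagrangian coordinates can turn the Euler equation into a smooth equation in a Banach space was shown by Ebin and Marsden \cite{EbMa} for the evolution problem. Formula \eqref{eq: K} is a steady version of Cauchy's vorticity invariants, on which see \cite{FrVi}. For planar steady flows, Danielski and Shnirelman \cite{DaSh} take the flow lines as unknowns and apply the implicit function theorem; their equation is elliptic. In three dimensions, Lagrangian labels were used by Zweibel and Li \cite{ZwLi} to formulate the analogous line-tied problem of magnetostatics; see also the numerical study \cite{ZHQB}. Estimating tangential derivatives first and reading the others off the equation is classical \cite{KoNi,BuWa,BuSe}. What appears to be new is the pair of spaces $\sX,\sY$, with $J$ as an independent unknown, and the resulting proof.

\section{The linear problem}

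\subsection{Proof of Theorem \ref{thm: linear}}

The map $\sL$ is bounded from $\sX$ to $\sY$, since one may take $K=\curl_aW$.

\medskip\noindent
\emph{A priori estimate.} Let $(E,d)=\sL(Z,\theta)$ and $N=\|(E,d)\|_{\sY}$. Apply \eqref{eq: identity} to $\partial_a^\alpha(Z,\theta)$ for $|\alpha|\leq s-1$. As $Z_x=W+c\,\theta$, the Cauchy--Schwarz inequality gives
$$\|\nabla_a\partial_a^\alpha(\theta,W)\|_0\leq CN .$$
By \eqref{eq: linear},
$$\theta_x=d_x+\Div_a(W+c\,\theta),\qquad W_x=E-\nabla_a(\theta-c\cdot W),$$
so an $x$-derivative of $(\theta,W)$ can always be traded for an $a$-derivative. By induction on the number of $x$-derivatives, all derivatives of $(\theta,W)$ of order $1,\ldots,s$ are bounded in $L^2(\sP)$ by $CN$. The same then holds for $(\theta,Z_x)$. Finally $\theta=0$ at $x=0$ and $\int_0^LZ_x\,dx=0$, so Poincar\'e's inequalities in $x$ bound $\|(\theta,Z_x)\|_0$ as well. Therefore
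$$\|(Z,\theta)\|_{\sX}\leq C\|\sL(Z,\theta)\|_{\sY},$$
and $\sL$ is injective with closed range.

\medskip\noindent
\emph{Surjectivity.} Truncating the Fourier series in $a$ of $E$, $d$ and $K$ shows that trigonometric polynomials in $a$ are dense in $\sY$. Let $(E,d)$ be one of them. After substituting $\theta=d+\Div_aZ$, system \eqref{eq: linear} becomes a Dirichlet problem for the vector $\widehat Z(x)$ of the finitely many real Fourier coefficients involved:
$$\widehat Z''+A\widehat Z'+B\widehat Z=\phi\in H^{s-1}(0,L),\qquad\widehat Z(0)=\widehat Z(L)=0,$$
with constant matrices $A,B$. The homogeneous problem has only the zero solution, because $\sL$ is injective. By the Fredholm alternative there is a solution $\widehat Z\in H^{s+1}(0,L)$, and the corresponding pair $(Z,\theta)$ lies in $\sX$. So the range of $\sL$ is dense, hence equal to $\sY$. \qed

\subsection{Proof of the identity \eqref{eq: identity}}

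All integrals are over $\sP$, and a colon denotes the scalar product of matrices. Multiply the first equation in \eqref{eq: linear} by $\nabla_a\theta$ and use $c\,\theta=Z_x-W$:
$$\int E\cdot\nabla_a\theta=\int W_x\cdot\nabla_a\theta+\|\nabla_a\theta\|_0^2+\|\nabla_aW\|_0^2-\int\nabla_aW:\nabla_aZ_x .$$
Since all functions are periodic and $\theta$ vanishes on $\partial D$, integrations by parts give
\begin{align*}
\int W_x\cdot\nabla_a\theta&=\int\theta_x\Div_aW=\int(d_x+\Div_aZ_x)\Div_aW,\\
\int\nabla_aW:\nabla_aZ_x&=\int\Div_aW\,\Div_aZ_x+\int\curl_aW\,\curl_aZ_x .
\end{align*}
(For $H^1$ functions these formulas follow by density.) The terms $\Div_aW\,\Div_aZ_x$ cancel. Moreover $\partial_x\curl_aW=\curl_aE=K_x$, so $\curl_aW-K$ does not depend on $x$. As $\int_0^L\curl_aZ_x\,dx=0$, we may replace $\curl_aW$ by $K$ in the last integral. This proves \eqref{eq: identity}. \qed

\section{The hydrodynamic problem}

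\subsection{Preliminary remarks}

We use two standard facts, valid in dimension $3$ for $m\geq2$ (see \cite{AdFo}): the embedding $H^m_{per}\subset C^{m-2}(\overline D)$, and the product estimate
\begin{equation}\label{eq: product}
\|\phi\psi\|_k\leq C\|\phi\|_m\|\psi\|_k,\qquad0\leq k\leq m .
\end{equation}
In particular $H^m_{per}$ is a Banach algebra, and $\phi\mapsto1/\phi$ is smooth near $1$ in this algebra.

The problem can be normalized. Adding a constant to $\overline u$ changes none of the statements, so we may assume that $\widetilde u_0-\overline u$ has mean zero on $\sP$. Then $\|\widetilde u_0-\overline u\|_s\leq C\epsilon$ by Poincar\'e's inequality. Next write $\overline u=R(w-cx)+b$, where $b,c\in\RR^2$ and $R$ is a matrix with $\det R=\overline v_1\neq0$. Replace $u$ by $R^{-1}(u-b)$, likewise for $\overline u$ and $\widetilde u_0$, and replace $H$ by $\overline v_1^{\,-2}H(R\,\cdot+b)$. This divides $v$ by $\overline v_1$, and both $p$ and $I$ by $\overline v_1^{\,2}$. It therefore preserves the Euler equation, and it changes the norms only by fixed factors. From now on,
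$$\overline u=w-cx,\qquad\overline v=(1,c),\qquad\nabla H\text{ has the periods }(P_y,0)\text{ and }(0,P_z).$$

The next lemma is standard; a proof is included for completeness.

\begin{lemma}\label{lemma: inverse}
Let $\eta\in C^1(\overline D,\RR^2)$ be periodic with $|\nabla\eta|\leq1/2$. Then $\Psi(x,w)=(x,\,w\pm cx+\eta(x,w))$ is a $C^1$-diffeomorphism of $\overline D$ that commutes with translations by the periods. If $s\geq3$ and $\|\eta\|_s$ is small enough, then
$$\|\phi\circ\Psi^{-1}\|_s\leq C\|\phi\|_s\quad\text{for all }\phi\in H^s_{per}.$$
\end{lemma}

\begin{proof}
For each $x$, the second component of $\Psi$ is a translation plus a contraction, which gives the first assertion. By Cramer's rule, the inverse $M$ of the Jacobian matrix of $\Psi$ satisfies $\|M\|_{s-1}\leq C$. The inequality $\|\phi\circ\Psi^{-1}\|_k\leq C\|\phi\|_k$ holds for $k=0$ by a change of variables. It passes from $k\leq s-1$ to $k+1$, because $(\phi\circ\Psi^{-1})'=(\phi'M)\circ\Psi^{-1}$ and $\|\phi'M\|_k\leq C\|\phi\|_{k+1}$ by \eqref{eq: product}.
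\end{proof}

We now write \eqref{eq: system} in streamline coordinates.

\begin{lemma}\label{lemma: Lagrange}
Let $\Phi(x,a)=(x,X(x,a))$ be a $C^1$-diffeomorphism of $\overline D$ with inverse $(x,w)\mapsto(x,u(x,w))$. Put $J=\det\nabla_aX$, $V=v\circ\Phi$ and $h(x,a)=\nabla H(a)$. Then
\begin{equation}\label{eq: V}
V=\Phi_x/J,\qquad\text{and in particular }\ V_1=1/J .
\end{equation}
If $V$ is of class $C^1$, then $J\,(e_i\circ\Phi)$ equals
\begin{equation}\label{eq: E}
E_i:=V_x\cdot\partial_i\Phi-\Phi_x\cdot\partial_iV+Jh_i,\qquad i=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $u(\Phi(x,a))=a$ in $x$ shows that $\Phi_x$ is orthogonal to $\nabla f$ and $\nabla g$, hence parallel to $V$. The first components of $\Phi_x$ and $V$ are $1$ and $(\det\nabla_wu)\circ\Phi=1/J$, whence \eqref{eq: V}. It follows that $V_x=J\,((v\cdot\nabla)v)\circ\Phi$. Now evaluate \eqref{eq: Euler} at $\Phi$ and take the scalar product with $J\partial_i\Phi$. As $u\circ\Phi=a$, we get
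$$J\,(e_i\circ\Phi)=V_x\cdot\partial_i\Phi+J\,\partial_i\big(H(a)-\tfrac12|V|^2\big),$$
which is \eqref{eq: E} because $JV=\Phi_x$.
\end{proof}

\subsection{The nonlinear map}

The data will be encoded in the Banach space $\sZ$ of triples $q=(Y_0,j_0,h)$ such that
$$Y_0,\ \partial_xY_0,\ j_0\in H^s_{per},\qquad h\in H^{s-1}_{per},\qquad\curl_ah=0,$$
normed by the sum of these four Sobolev norms. For small $(Z,\theta)\in\sX$ and $q\in\sZ$, set
\begin{equation}\label{eq: ansatz}
X_0=a+cx+Y_0,\quad X=X_0+Z,\quad\Phi=(x,X),\quad J=1+j_0+\theta,\quad V=\Phi_x/J .
\end{equation}
At this stage $J$ need not be the Jacobian of $X$. Define $\sF(Z,\theta,q)=(E,d)$, where $E$ is given by \eqref{eq: E} and
$$d=\theta-\det\nabla_aX+\det\nabla_aX_0 .$$

\begin{prop}\label{prop: smooth}
The map $\sF$ is smooth from a neighborhood of $0$ in $\sX\times\sZ$ to $\sY$. It vanishes at $0$, and its derivative there with respect to $(Z,\theta)$ is $\sL$.
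\end{prop}

\begin{proof}
We have $E_i=\partial_x(V\cdot\partial_i\Phi)-\partial_i(V\cdot\Phi_x)+Jh_i$. Hence $\curl_aE=K_x$ with
\begin{equation}\label{eq: K}
K=\partial_1V\cdot\partial_2\Phi-\partial_2V\cdot\partial_1\Phi+\int_0^x(h_2\,\partial_1J-h_1\,\partial_2J)\,dx' .
\end{equation}
The functions $\Phi_x$, $J$ and $V$ depend smoothly on $(Z,\theta,q)$ with values in $H^s_{per}$. Their first derivatives, as well as $\theta_x$, $h$, $\nabla_aX$, $\nabla_aX_0$ and $\partial_x\nabla_aX_0$, do so with values in the algebra $H^{s-1}_{per}$. Each of $E$, $K$, $d$, $d_x$ is built from these functions and $\theta$ by sums, products and the operator $\int_0^x$. So all four are smooth with values in $H^{s-1}_{per}$. On $\partial D$ we have $\theta=0$ and $\nabla_aZ=0$, hence $d=0$. This proves the first assertion.

At the origin $V=\Phi_x=(1,c)$, $\nabla_aX$ is the identity and $h=0$, so $\sF(0)=0$. The variation of $V$ in the direction $(Z,\theta)$ is $(0,Z_x)-\theta\,(1,c)=(-\theta,W)$. Therefore the variation of $E_i$ is $\partial_xW_i+\partial_i(\theta-c\cdot W)$, and that of $d$ is $\theta-\Div_aZ$.
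\end{proof}

\subsection{Proof of Theorems \ref{thm: BS} and \ref{thm: no loss}}

\begin{proof}[Proof of Theorem \ref{thm: no loss}]
By Lemma~\ref{lemma: inverse}, the map $(x,w)\mapsto(x,\widetilde u_0)$ has an inverse $\Phi_0=(x,X_0)$. Put $Y_0=X_0-a-cx$ and $V_0=\widetilde v_0\circ\Phi_0$. The same lemma shows that
$$Y_0=-(\widetilde u_0-\overline u)\circ\Phi_0\quad\text{and}\quad V_0-\overline v=(\widetilde v_0-\overline v)\circ\Phi_0$$
have $H^s$-norms at most $C\epsilon$. By \eqref{eq: V}, the Jacobian $1+j_0:=\det\nabla_aX_0$ is the reciprocal of the first component of $V_0$, and $(1,c+\partial_xY_0)=(1+j_0)V_0$. With $h=\nabla H(a)$, the triple $q=(Y_0,j_0,h)$ therefore lies in $\sZ$, and $\|q\|_{\sZ}\leq C\epsilon$.

By Proposition~\ref{prop: smooth} and Theorem~\ref{thm: linear}, the implicit function theorem applies to $\sF$ at the origin. The implicit function is of class $C^1$ and vanishes at $q=0$. So for small $\epsilon$ there is $(Z,\theta)\in\sX$ with
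$$\sF(Z,\theta,q)=0,\qquad\|(Z,\theta)\|_{\sX}\leq C\epsilon .$$

Define $X$, $\Phi$, $J$, $V$ by \eqref{eq: ansatz}. The equation $d=0$ says that $J=\det\nabla_aX$. By Lemma~\ref{lemma: inverse}, $\Phi$ has an inverse $(x,u)$. By Lemma~\ref{lemma: Lagrange}, the velocity of $u$ is $v=V\circ\Phi^{-1}$. Since $V\in H^s_{per}\subset C^1(\overline D)$, the same lemma shows that $E=0$ is system \eqref{eq: system}. On $\partial D$ we have $X=X_0$, hence $u=\widetilde u_0$. Finally, by Lemma~\ref{lemma: inverse} once more,
$$u-\overline u=-(Y_0+Z)\circ\Phi^{-1}\quad\text{and}\quad v-\overline v=(V-\overline v)\circ\Phi^{-1}$$
belong to $H^s_{per}$ with norms at most $C\epsilon$. Together with $\|\widetilde u_0-\overline u\|_s\leq C\epsilon$, this gives the stated estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: BS}]
Take $s=6$. As $H^6_{per}$ is an algebra and $\xi r\leq1$, the hypotheses give $\epsilon\leq C\xi r$. For $\xi$ small enough, Theorem~\ref{thm: no loss} provides a solution with $(F,G)=u-\widetilde u_0\in H^6_{0,per}$ and $\|(F,G)\|_5\leq\|(F,G)\|_6\leq C\xi r\leq r$.
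\end{proof}

\section{Uniqueness and minimality}
\label{section: minimizer}

In \cite{BuWa,BuSe}, local uniqueness and minimality come from the local strict convexity of $I$. Streamline coordinates allow a direct comparison. It is modelled on the proof that smooth Euler flows minimize the action over short times, in which one subtracts the pressure and uses a bound on its Hessian (see Brenier \cite{Br}).

Let $\sU_\delta$ be the set of $u\in C^1(\overline D,\RR^2)$ such that $u-\overline u$ is periodic, $u=\widetilde u_0$ on $\partial D$ and $|\nabla u-\nabla\overline u|\leq\delta$.

\begin{prop}\label{prop: minimizer}
Assume \eqref{eq: periodicity} and let $\delta>0$ be small enough. If $u\in\sU_\delta$ solves \eqref{eq: system} and $\|v-\overline v\|_{C^2(\overline D)}\leq\delta$, then $I(u^*)>I(u)$ for every $u^*\in\sU_\delta\setminus\{u\}$. In particular there is at most one such solution.
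\end{prop}

\begin{proof}
We keep the normalization $\overline u=w-cx$. Let $\Phi,J,V$ and $\Phi^*,J^*,V^*$ correspond to $u$ and $u^*$ as in Lemma~\ref{lemma: Lagrange}. Since $\nabla p=-(v\cdot\nabla)v$, the first and second derivatives of $p$ are bounded by $C\delta$, and $V_x=-J\nabla p(\Phi)$.

The function $H(u^*)-p$ is periodic, because $\nabla H$ and $u^*-u$ are. We may thus change variables by $\Phi^*$ in the integral $I(u^*)-\int_{\sP}p$. Using $H(a)=p(\Phi)+\frac12|V|^2$ and $J^*V^*=\Phi^*_x$, we find
$$I(u^*)-\int_{\sP}p=\int_{\sP}\Big\{\tfrac12J^*|V^*-V|^2+V\cdot\Phi_x^*-J^*\big(p(\Phi^*)-p(\Phi)\big)\Big\}\,dx\,da .$$
Subtract the same formula written for $u^*=u$. The difference $\zeta=\Phi^*-\Phi$ vanishes on $\partial D$, so $\int V\cdot\zeta_x=\int J\nabla p(\Phi)\cdot\zeta$. Hence
\begin{multline*}
I(u^*)-I(u)=\int_{\sP}\Big\{\tfrac12J^*|V^*-V|^2-J^*\big(p(\Phi^*)-p(\Phi)-\nabla p(\Phi)\cdot\zeta\big)\\
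-(J^*-J)\,\nabla p(\Phi)\cdot\zeta\Big\}\,dx\,da .
\end{multline*}
By \eqref{eq: V}, $J=1/V_1$ and $\Phi_x=V/V_1$, and likewise for $u^*$. For small $\delta$ this gives $\frac12\leq J^*\leq2$ and $|J^*-J|+|\zeta_x|\leq C|V^*-V|$. Then $\|\zeta\|_0\leq C\|V^*-V\|_0$ by Poincar\'e's inequality, and Taylor's formula yields
$$I(u^*)-I(u)\geq\big(\tfrac14-C\delta\big)\|V^*-V\|_0^2 .$$
For small $\delta$ the right-hand side is positive unless $V^*=V$, in which case $\zeta=0$ and $u^*=u$.
\end{proof}

In the setting of Theorem~\ref{thm: BS}, every $u=\widetilde u_0+(F,G)$ with $(F,G)\in H^5_{0,per}$ and $\|(F,G)\|_5\leq r$ satisfies $\|\nabla u-\nabla\overline u\|_4+\|v-\overline v\|_4\leq Cr$. Since $H^4_{per}\subset C^2(\overline D)$, Proposition~\ref{prop: minimizer} applies when $r$ is small enough. The solution is then the only one in that ball, and it is the strict minimizer of \eqref{eq: functional} there.

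\begin{thebibliography}{99}

\bibitem{AdFo} R. A. Adams and J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Br} Y. Brenier, The least action principle and the related concept of generalized flows for incompressible perfect fluids, \emph{J. Amer. Math. Soc.} 2 (1989), 225--255.

\bibitem{BuSe} B. Buffoni and E. S\'er\'e, Steady three-dimensional rotational flows: existence via Kato's approach to locally coercive problems, arXiv:2505.01748 (2025).

\bibitem{BuWa} B. Buffoni and E. Wahl\'en, Steady three-dimensional rotational flows: an approach via two stream functions and Nash--Moser iteration, \emph{Anal. PDE} 12 (2019), 1225--1258; arXiv:1709.05957.

\bibitem{DaSh} A. Danielski and A. Shnirelman, Complex analytic structure of stationary flows of an ideal incompressible fluid, arXiv:2405.06679 (2024).

\bibitem{EbMa} D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, \emph{Ann. of Math.} 92 (1970), 102--163.

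\bibitem{FrVi} U. Frisch and B. Villone, Cauchy's almost forgotten Lagrangian formulation of the Euler equation for 3D incompressible flow, \emph{Eur. Phys. J. H} 39 (2014), 325--351; arXiv:1402.4957.

\bibitem{Kato} T. Kato, Locally coercive nonlinear equations, with applications to some periodic solutions, \emph{Duke Math. J.} 51 (1984), 923--936.

\bibitem{KoNi} J. J. Kohn and L. Nirenberg, Non-coercive boundary value problems, \emph{Comm. Pure Appl. Math.} 18 (1965), 443--492.

\bibitem{ZHQB} Y. Zhou, Y.-M. Huang, H. Qin and A. Bhattacharjee, Constructing current singularity in a 3D line-tied plasma, arXiv:1705.03390 (2017).

\bibitem{ZwLi} E. G. Zweibel and H.-S. Li, The formation of current sheets in the solar atmosphere, \emph{Astrophys. J.} 312 (1987), 423--430.

\end{thebibliography}

\end{document}
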